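\documentclass[11pt]{article}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsfonts,amssymb,amsthm,amsmath,mathtools,bm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}

\newcommand{\inner}[2]{\langle #1,#2\rangle}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\one}{\mathbf{1}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\spec}{spec}
\allowdisplaybreaks

\title{Sharp decay at all times and all speeds\\ in time-translating shear flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study a passive scalar with diffusivity $\nu$ in the flow $\bm u=(\alpha v(y-ct),0)$, where $v$ is any non-constant real-analytic periodic profile. We determine the logarithm of the norm of the solution operator, up to a factor depending only on $v$, for all times, diffusivities, horizontal wavenumbers and speeds $c$. For $v=\sin$ and $c=c_0\nu^\ell$ with $\ell\in(1/3,3/4)$, Benthaus, Coclite and Nobili proved exponential decay at rate $\nu^{(1+2\ell)/5}$, with a prefactor that diverges as $\nu\to0$. We show that from the dissipation time onwards the true decay exponent is comparable to
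\[
\min\bigl\{\nu^{1+2\ell}t^5,\ \nu^{|2\ell-1|}t\bigr\}.
\]
Thus their timescale is optimal and the prefactor can be removed, but the eventual rate is larger by a power of $\nu^{-1}$. At $\ell=1/2$ it is of order one, as predicted by Vanneste and Byatt-Smith. We also find the leading constant in the dissipation time. The upper bound comes from an energy estimate on a moving complex contour. The lower bound combines trace inequalities with analytic continuation of the Feynman--Kac formula.
\end{abstract}

\section{Introduction}
Let $\T=\R/2\pi\mathbb Z$, and let the concentration $\Theta:\T^2\times[0,\infty)\to\R$ evolve according to
\begin{equation}\label{adv}
\partial_t\Theta+\bm u\cdot\nabla\Theta=\nu\Delta\Theta,\qquad
\Theta(\cdot,0)=\Theta_0,\qquad \int_\T\Theta_0(x,y)\,dx=0,
\end{equation}
with diffusivity $\nu>0$ and a shear flow $\bm u$ directed along the $x$-axis. Shearing moves the scalar to small scales and so speeds up its decay. We are concerned with the exact size of this enhanced dissipation.

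For a stationary shear it is dictated by the critical points of the profile. If the derivative of the profile vanishes to order at most $m$, the rate is $\nu^{(m+1)/(m+3)}$. This was proved up to logarithms by Bedrossian \& Coti Zelati \cite{BCZ}; see \cite{Wei,CZG} for estimates without that loss and \cite{CZD} for optimality. For non-degenerate critical points, Albritton \& Beekie \cite{AB} described the slowest eigenmodes. Less is known for time-dependent shears. Coble \& He \cite{CH} showed that the stationary rate survives slow changes of the profile, and Benthaus \& Nobili \cite{BN} treated modulated amplitudes. In the other direction, Huang \& Xu \cite{HX} ruled out superexponential decay as $t\to\infty$ at fixed diffusivity.

\medskip
The flows studied here are
\begin{equation}\label{flow}
\bm u(x,y,t)=(\alpha v(y-ct),0)^{\mathsf T},\qquad \alpha>0,\quad c\ge0.
\end{equation}
Throughout, $v:\T\to\R$ is \emph{real-analytic and non-constant}, and $m\ge1$ is the largest order of a zero of $v'$. The main example is $v=\sin$, for which $m=1$.

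For this example, the asymptotic analysis of Vanneste \& Byatt-Smith \cite{VBS} predicts a long-time decay rate of order one when $c\sim\nu^{1/2}$, together with pseudomodes decaying at rate $\nu^{2/5}$. The closest rigorous result is due to Benthaus, Coclite \& Nobili \cite[Theorem 2]{BCN}. For $v=\sin$, $c=c_0\nu^\ell$, $\ell\in(1/3,3/4)$ and small $\nu$, they bound the energy of the $k$-th horizontal mode, relative to its initial value, by
\begin{equation}\label{BCN}
C\Bigl(1+\bigl(\alpha|k|/\nu\bigr)^{\frac{1+2\ell}5}\Bigr)
\exp\Bigl(-C^{-1}c_0(\alpha|k|)^{\frac{3\ell-1}5}\nu^{\frac{1+2\ell}5}t-2\nu k^2t\Bigr).
\end{equation}
They ask whether the prefactor can be removed and whether the dependence on $k$ is genuine. Their evidence for the optimality of the power of $\nu$ is numerical. The estimate does not cover $\ell\le1/3$, and it does not detect the fast decay of \cite{VBS}. We settle these points with a single two-sided bound.

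We work mode by mode in $x$. For $k\in\mathbb Z\setminus\{0\}$ put $a=\alpha|k|$ and
\begin{equation}\label{P}
P=-\nu\partial_y^2-c\,\partial_y+iav(y),\qquad N(t)=\|e^{-tP}\|_{L^2(\T)\to L^2(\T)},
\end{equation}
where $P$ has domain $H^2(\T)$. For $k>0$ the function $\theta(y,t)=e^{\nu k^2t}\,\widehat\Theta(k,y+ct,t)$ solves $\partial_t\theta+P\theta=0$, and for $k<0$ its complex conjugate does. Hence
\[
\sup_{\widehat\Theta_0(k,\cdot)\ne0}\frac{\|\widehat\Theta(k,\cdot,t)\|_2}{\|\widehat\Theta_0(k,\cdot)\|_2}=e^{-\nu k^2t}N(t).
\]
The semigroup is contractive, so $N$ is non-increasing.

\paragraph{Decay at all times.}
Define
\begin{equation}\label{rates}
\lambda_0=(a^2\nu^{m+1})^{\frac1{m+3}},\qquad
\lambda_\infty=\min\Bigl\{\lambda_0+\frac{c^2}{\nu},\ \frac{a^2\nu}{c^2+\nu^2}\Bigr\},
\end{equation}
and
\begin{equation}\label{action}
\A(t)=\min\Bigl\{a^2\nu t^3,\ \ \nu t\,(at)^{\frac2{m+1}}+a^2\nu c^{2m}t^{2m+3},\ \ \lambda_\infty t\Bigr\}.
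\end{equation}

\begin{thm}\label{thm:main}
There is a constant $C\ge1$, depending only on $v$, such that for all $a>0$, $\nu>0$, $c\ge0$ and $t\ge0$,
\begin{equation}\label{main}
e^{-C\A(t)}\le N(t)\le e^{-\A(t)/C}.
\end{equation}
\end{thm}

There is no prefactor and no smallness assumption. Since $\A$ increases with $a$, the norm of the solution operator of \eqref{adv} lies between $e^{-\nu t-C\A(t)}$ and $e^{-\nu t-\A(t)/C}$, with $a=\alpha$. The theorem also identifies the best purely exponential estimate with a bounded prefactor.

\begin{cor}\label{cor}
Let
\[
\lambda_{\rm d}=\min\Bigl\{\lambda_0+(a^2\nu c^{2m})^{\frac1{2m+3}},\ \frac{a^2\nu}{c^2+\nu^2}\Bigr\}.
\]
Then $N(t)\le e^{1-\lambda_{\rm d}t/C}$ for all $t\ge0$. Conversely, if $N(t)\le Me^{-\lambda t}$ for all $t\ge0$, then $\lambda\le C(1+\ln M)\lambda_{\rm d}$. Here $C$ depends only on $v$.
\end{cor}

For $v=\sin$ and $c=c_0\nu^\ell$, with $a,c_0$ fixed and $\nu\to0$, the two rates have the following orders.
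\[
\renewcommand{\arraystretch}{1.35}
\begin{array}{c|cccc}
 &\ell\le\frac13&\frac13\le\ell\le\frac12&\frac12\le\ell\le\frac34&\ell\ge\frac34\\ \hline
\lambda_{\rm d}&\nu^{1-2\ell}&\nu^{(1+2\ell)/5}&\nu^{(1+2\ell)/5}&\nu^{1/2}\\
\lambda_\infty&\nu^{1-2\ell}&\nu^{1-2\ell}&\nu^{2\ell-1}&\nu^{1/2}
\end{array}
\]
In particular, dissipation is enhanced for every $\ell>0$. In the window $(a\nu^3)^{1/4}\le c\le(a^2\nu)^{1/3}$ we have $\lambda_{\rm d}\sim(a^2\nu c^2)^{1/5}$. The correct power of $|k|$ there is thus $2/5$, whereas the power in \eqref{BCN} is below $1/4$.

The larger gain comes after the dissipation time $1/\lambda_{\rm d}$. For $\ell\in(1/3,3/4)$ and $t\ge1/\lambda_{\rm d}$, formula \eqref{action} becomes
\[
\A(t)\sim\min\bigl\{\nu^{1+2\ell}t^5,\ \nu^{|2\ell-1|}t\bigr\}.
\]
For example, if $\bm u=(\sin(y-\sqrt\nu\,t),0)$ and $\nu\le1$, then every solution of \eqref{adv} satisfies
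\[
\|\Theta(t)\|_2\le\exp\bigl(-C^{-1}\min\{\nu^2t^5,\,t\}\bigr)\|\Theta_0\|_2,\qquad t\ge0.
\]
Decay sets in at $t\sim\nu^{-2/5}$ and reaches a rate of order one at $t\sim\nu^{-1/2}$, in agreement with \cite{VBS}.

To prove the upper bound we evaluate the solution on a complex contour that leaves the real axis at time $0$ and returns to it at the final time. On this contour the shear becomes a damping term, except near the critical points. A weight carried by the drift, or the diffusion itself, supplies the missing damping there.

\paragraph{The long-time rate.}
The operator $P$ has compact resolvent and generates an analytic semigroup, so $-t^{-1}\ln N(t)$ tends to $\mu_*:=\inf\Re\spec P$ as $t\to\infty$. The lower bound in Theorem~\ref{thm:main} therefore requires us to find an eigenvalue in every parameter regime.

\begin{thm}\label{thm:spec}
There are $C,R_0>0$, depending only on $v$, such that
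\[
C^{-1}\lambda_\infty\le\mu_*\le C\lambda_\infty
\]
for all $a,\nu>0$ and $c\ge0$. If $c^2+\nu^2\le R_0\,a\nu$, then moreover
\begin{equation}\label{quarter}
\Bigl|\mu_*-\frac{c^2}{4\nu}\Bigr|\le C\lambda_0.
\end{equation}
\end{thm}

When $\nu=h^2$ and $c=c_0h$, the operator $P$ is semiclassical, with symbol $\xi^2+i(av(y)-c_0\xi)$. For operators on $\R^n$, Dencker, Sj\"ostrand \& Zworski \cite{DSZ} proved subelliptic resolvent bounds at the boundary of the range of the symbol. For analytic non-trapping symbols they also obtained a spectrum-free region of size independent of $h$. At this one scaling, the rate $h^{4/5}=\nu^{2/5}$ and the bound $\mu_*\gtrsim1$ are what their theory leads one to expect. The shift $c^2/4\nu$ comes from a classical conjugation, which also appears in an example of theirs.

Our contours and weights are elementary versions of complex scaling \cite{AC}, Agmon weights \cite{Agmon} and the deformations of \cite{HS,DSZ}. Time-dependent weights were used for subelliptic semigroups by Sj\"ostrand \cite{Sj}. What is new here is a choice that gives the sharp exponent uniformly in all parameters and times, together with the matching lower bounds.

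\paragraph{The transient at intermediate speeds.}
On the dissipation timescale we can also compute the constant. Set
\begin{equation}\label{K}
\mathcal K(t)=a^2\nu\min_{y,\xi\in\R}\int_0^t\Bigl(\xi-\int_0^sv'(y+cu)\,du\Bigr)^2ds .
\end{equation}
This is the least damping exponent of a Kelvin wave \cite{Kelvin} in the local linearisation of the flow.

\begin{thm}\label{thm:kelvin}
There is $C>0$, depending only on $v$, such that
\begin{equation}\label{kelvin}
\bigl|N(t)-e^{-\mathcal K(t)}\bigr|\le C\sqrt{a\nu}\;t\qquad\text{whenever } at\ge1.
\end{equation}
In particular, let $v=\sin$ and $c=c_0\nu^\ell$, with $a,c_0>0$ and $\ell\in(1/3,3/4)$ fixed. For $\varepsilon\in(0,1)$, the first time $t_\varepsilon$ at which $N(t)\le\varepsilon$ satisfies
\begin{equation}\label{720}
t_\varepsilon=(1+o(1))\Bigl(\frac{720\,\ln(1/\varepsilon)}{a^2\nu c^2}\Bigr)^{1/5}\qquad\text{as }\nu\to0.
\end{equation}
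\end{thm}

This accounts for the power law observed numerically in \cite{BCN}. Two limits of scope should be kept in mind. Our lower bounds concern the operator norm, so individual data may decay faster. Also, the proofs of Theorems~\ref{thm:main} and~\ref{thm:spec} rely on analyticity, and we make no claim for profiles that are only smooth.

\medskip
Section~\ref{sec:up} proves the upper bound in Theorem~\ref{thm:main}, and Section~\ref{sec:spec} proves Theorem~\ref{thm:spec}. Section~\ref{sec:low} completes the proof of Theorem~\ref{thm:main} and derives Corollary~\ref{cor}. Theorem~\ref{thm:kelvin} is proved in Section~\ref{sec:kelvin}. Three auxiliary lemmas and the optimisation of the length scale are in the Appendix.

\medskip
All constants depend only on $v$, and $C$ may vary between occurrences. We write $A\lesssim B$ for $A\le CB$, and $A\sim B$ for bounds in both directions. The $L^2$ norm and inner product are $\|\cdot\|_2$ and $\inner\cdot\cdot$. A positive number divided by $c$ is read as $+\infty$ when $c=0$.

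\section{Upper bounds for all translation speeds}\label{sec:up}
We begin with notation used in the rest of the paper. Fix $\sigma>0$ such that $v$ is holomorphic near the closed strip $|\Im z|\le\sigma$. After a translation, $0$ is a zero of $v'$ of order $m$. Let $d(y)\le\pi$ be the distance from $y$ to the set of critical points. Fix $0<r_0\le\min\{\sigma,1/32\}$ such that distinct critical points are more than $8r_0$ apart. Lemma~\ref{L:profile} provides $\kappa>0$ and $0<\delta_0<\sigma/\pi$ with
\begin{equation}\label{profile}
-\Im v\bigl(y-is\sgn v'(y)\bigr)\ge\kappa s\,d(y)^m\qquad\text{for }0\le s\le\delta_0d(y).
\end{equation}

Choose a smooth $\psi:[0,\infty)\to[0,1]$ equal to $0$ on $[0,\frac12]$ and to $1$ on $[1,\infty)$. Choose a real $q\in C_c^\infty(-4,4)$ with $q(x)=x$ on $[-1,1]$, $|q|\le2$ and $|q'|\le1$. For $0<r\le r_0$ set
\[
\gamma_r(y)=\sgn v'(y)\,\psi\bigl(d(y)/r\bigr),\qquad
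q_r(y)=\sum_{y_j\in\R:\ v'(y_j)=0}r\,q\Bigl(\frac{y-y_j}r\Bigr).
\]
These functions are smooth and periodic, and
\begin{equation}\label{cutoffs}
|\gamma_r'|\lesssim r^{-1},\qquad|\gamma_r''|\lesssim r^{-2},\qquad |q_r|\le2r,\qquad 0\le1-q_r'\le2\cdot\one_{\{d\ge r\}}.
\end{equation}
Finally, for a given time $T>0$ and any $r>0$, put
\begin{equation}\label{G}
\tau(r)=\min\Bigl\{T,\frac rc,\frac{r^2}\nu\Bigr\},\qquad G(r)=a^2\nu\,\tau(r)^2r^{2m}.
\end{equation}

\begin{prop}\label{prop:scale}
There is $\delta>0$ such that, for all $T>0$ and $0<r\le r_0$, the bound $N(T)\le e^{-\lambda T/4}$ holds in each of the following cases:
\begin{enumerate}
\item[(i)] $\lambda=\delta\min\{G(r),\nu/r^2\}$;
\item[(ii)] $r\le cT/16$ and $\lambda=\delta\min\{G(r),c^2/\nu\}$.
\end{enumerate}
\end{prop}

\subsection{Proof of the upper bound in Theorem \ref{thm:main}}
Let $\Lambda=\A(T)/T$. By Lemma~\ref{L:opt} there is $\rho\in(0,1]$ with $G(\rho)=\Lambda$ such that either $\Lambda\le8\nu/\rho^2$, or else $\rho\le2cT$ and $\Lambda\le2c^2/\nu$. Take $r=r_0\rho$, so that $G(r)\ge r_0^{2m+4}\Lambda$. In the first alternative we use case (i) of Proposition~\ref{prop:scale}. In the second we have $r\le cT/16$ and use case (ii). Either way $\lambda\gtrsim\Lambda$, and so $N(T)\le e^{-\A(T)/C}$.\qed

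\subsection{Proof of Proposition \ref{prop:scale}}
\paragraph{Step 1: Energy inequality on a moving contour.}
By density it is enough to consider $\theta(t)=e^{-tP}\theta_0$ with $\theta_0$ a trigonometric polynomial. Let $X$ be the Hilbert space of functions whose Fourier coefficients satisfy $\sum_ne^{2\sigma|n|}|f_n|^2<\infty$. Multiplication by $v$ is bounded on $X$, and $\nu\partial_y^2+c\partial_y$ generates a contraction semigroup there. Hence $\theta\in C^1([0,\infty);X)$. In particular $\theta$ is holomorphic in $|\Im z|<\sigma$ and solves the equation in that strip.

Let $g(y,t)$ and $\phi(y,t)$ be smooth, real and periodic in $y$, with $|g|<\sigma$ and $|g_y|\le\frac14$. Define
\[
f(y,t)=e^{\phi(y,t)}\,\theta\bigl(y+ig(y,t),t\bigr),\qquad D=\frac1{1+ig_y}(\partial_y-\phi_y).
\]
On the contour, $e^\phi\partial_z\theta=Df$ and $e^\phi\partial_z^2\theta=D^2f$. Therefore
\begin{equation}\label{feq}
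\partial_tf=\nu D^2f+(c+ig_t)Df+\bigl(\phi_t-iav(y+ig)\bigr)f.
\end{equation}
Write $(c+ig_t)/(1+ig_y)=c+\beta$, where $|\beta|\le|g_t-cg_y|$. Since $\Re\inner{f_y}f=0$, Young's inequality gives
\[
\Re\inner{(c+ig_t)Df}f\le\frac\nu4\|f_y\|_2^2+\int_\T\Bigl(-c\phi_y+\nu\phi_y^2+\frac{2|\beta|^2}\nu\Bigr)|f|^2dy.
\]
We test \eqref{feq} with $f$ and apply Lemma~\ref{L:form} to the first term. This yields
\begin{equation}\label{energy}
\frac12\frac d{dt}\|f\|_2^2+\frac\nu2\|f_y\|_2^2+\int_\T V|f|^2dy\le C\int_\T\mathcal E\,|f|^2dy,
\end{equation}
where
\[
V=-a\Im v(y+ig)+c\phi_y-\phi_t,\qquad
\mathcal E=\nu\phi_y^2+\nu g_{yy}^2+\frac{(g_t-cg_y)^2}\nu.
\]

\paragraph{Step 2: Choice of the contour.}
Write $\tau=\tau(r)$ and set
\[
\chi(t)=\sin\frac{\pi t}T,\qquad \epsilon=\frac{2\lambda}{\kappa ar^m},\qquad g(y,t)=-\epsilon\chi(t)\gamma_r(y),\qquad 0\le t\le T.
\]
Both $\nu/r^2$ and $c^2/\nu$ are at most $r^2/(\nu\tau^2)$. In either case, then,
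\[
\lambda^2\le\delta^2G(r)\frac{r^2}{\nu\tau^2}=\delta^2a^2r^{2m+2},\qquad\text{so that}\qquad\epsilon\le\frac{2\delta}\kappa r.
\]
As $d\ge r/2$ on the support of $\gamma_r$, a small $\delta$ ensures $|g|\le\delta_0d<\sigma$ and $|g_y|\le\frac14$. From \eqref{profile} and \eqref{cutoffs} we obtain
\begin{equation}\label{gain}
-a\Im v(y+ig)\ge2\lambda\chi\one_{\{d\ge r\}}\ge\lambda\chi\,(1-q_r')
\end{equation}
and
\begin{equation}\label{cost}
\nu g_{yy}^2+\frac{(g_t-cg_y)^2}\nu\lesssim\frac{\epsilon^2}{\nu\tau^2}=\frac{4\lambda^2}{\kappa^2G(r)}\lesssim\delta\lambda.
\end{equation}

\paragraph{Step 3: Choice of the weight.}
It remains to compensate for the term $-\lambda\chi q_r'$ in \eqref{gain}. In case (i) we take $\phi=0$ and integrate by parts:
\[
\lambda\chi\int_\T q_r'|f|^2dy\le4\lambda r\|f\|_2\|f_y\|_2\le\frac\nu2\|f_y\|_2^2+\frac{8\lambda^2r^2}\nu\|f\|_2^2
\le\frac\nu2\|f_y\|_2^2+8\delta\lambda\|f\|_2^2.
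\]
In case (ii) we take $\phi=\lambda\chi q_r/c$. Then $c\phi_y=\lambda\chi q_r'$ cancels the term exactly, while
\[
\nu\phi_y^2\le\frac{\nu\lambda^2}{c^2}\le\delta\lambda,\qquad|\phi_t|\le\frac{2\lambda r}c|\chi'|\le\frac{\lambda T}8|\chi'|.
\]
In both cases \eqref{energy}--\eqref{cost} give
\[
\frac12\frac d{dt}\|f\|_2^2+\lambda\Bigl(\chi-\frac T8|\chi'|-C\delta\Bigr)\|f\|_2^2\le0.
\]
The integral of the bracket over $[0,T]$ is $T(\frac2\pi-\frac14-C\delta)$, which exceeds $T/4$ for small $\delta$. Since $g$ and $\phi$ vanish at $t=0$ and $t=T$, we have $f=\theta$ at these two times. Hence $\|\theta(T)\|_2\le e^{-\lambda T/4}\|\theta_0\|_2$.\qed

\section{The long-time rate}\label{sec:spec}
The location of the spectrum is governed by the ratio $R=(c^2+\nu^2)/(a\nu)$. By \eqref{rates},
\[
\frac{\lambda_\infty}a=\min\Bigl\{\Bigl(\frac\nu a\Bigr)^{\frac{m+1}{m+3}}+\frac{c^2}{a\nu},\ \frac1R\Bigr\}.
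\]
The first entry is at least $\min\{R,1\}$, and it is at most $2$ when $R\le1$. Consequently
\begin{equation}\label{linf}
a\min\{R,R^{-1}\}\le\lambda_\infty\le2a,\qquad\text{and}\qquad \lambda_0+\frac{c^2}\nu\le2\lambda_\infty\ \text{ if }R\le1.
\end{equation}

\subsection{Proof of Theorem \ref{thm:spec}}
Every eigenvalue $\mu$ of $P$ satisfies $e^{-t\Re\mu}\le N(t)\le e^{-\A(t)/C}$, and $\A(t)=\lambda_\infty t$ for large $t$. Hence $\mu_*\gtrsim\lambda_\infty$. For the reverse inequality we exhibit an eigenvalue in each of three ranges of $R$.

\paragraph{Step 1: Large $R$.}
Let $\|\cdot\|_*$ be the norm of the Wiener algebra, that is, the sum of the moduli of the Fourier coefficients. Assume $R\ge R_1:=\max\{1,8\|v\|_*\}$. Put $b=(c^2+\nu^2)^{1/2}$, and let $\Pi$ be the projection onto mean-free functions. On such functions $(\nu\partial_y+c)^{-1}$ has norm $1/b$. Consider the map
\[
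w\mapsto(\nu\partial_y+c)^{-1}\Pi(iav-\nu w^2)
\]
on the mean-free $w$ with $\|w\|_*\le\varrho:=2a\|v\|_*/b$. Since $\nu\varrho/b=2\|v\|_*/R\le\frac14$, it preserves this ball and has Lipschitz constant at most $\frac12$. Its fixed point $w$ is $C^1$ and mean-free, so $\theta=\exp\int_0^yw$ is periodic. Moreover
\[
P\theta=(iav-\nu w^2-\nu w'-cw)\theta=\mu\theta,\qquad\mu=\frac1{2\pi}\int_\T(iav-\nu w^2)\,dy.
\]
Thus $\mu_*\le\nu\varrho^2\lesssim a/R\le\lambda_\infty$, by \eqref{linf}.

\paragraph{Step 2: Small $R$, removal of the drift.}
Assume $R\le R_0$, with $R_0\le1$ to be chosen small. Let $h=(\nu/a)^{1/(m+3)}$, so that
\[
\lambda_0=\nu h^{-2}=ah^{m+1},\qquad h^{m+3}\le R_0.
\]
We may suppose $h\le r_0$. Fix a smooth $\eta$ on $[0,\infty)$ with $0\le\eta'\le1$, equal to the identity on $[0,r_0]$ and constant on $[2r_0,\infty)$. We now use the stationary contour $z(y)=y+ig(y)$, where $g=-\delta_1\gamma_h\,\eta(d)$. For a small fixed $\delta_1>0$,
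\[
|g|\le\delta_0d,\qquad|g'|\le\tfrac14,\qquad|g''|\lesssim h^{-1},
\]
and $|g|\gtrsim d$ on $\{d\ge h\}$. Set
\[
\phi=\frac c{2\nu}(q_{r_0}+ig),\qquad p=\frac c{2\nu}(q_{r_0}'-1),\qquad D=\frac1{1+ig'}(\partial_y-p).
\]
If $\theta$ is holomorphic and $f(y)=e^{\phi(y)}\theta(z(y))$, then $e^\phi(\partial_z+\frac c{2\nu})\theta=Df$ on the contour. Since $P=-\nu(\partial_y+\frac c{2\nu})^2+\frac{c^2}{4\nu}+iav$, the equation $P\theta=\mu\theta$ becomes
\[
Lf=\Bigl(\mu-\frac{c^2}{4\nu}\Bigr)f,\qquad L:=-\nu D^2+iav(y+ig).
\]
All solutions of the differential equation $P\theta=\mu\theta$ on $\R$ extend holomorphically to the strip. By the identity theorem, $\theta\mapsto f$ is injective, hence a bijection between the two-dimensional solution spaces, and $\theta$ is periodic exactly when $f$ is. Therefore
\begin{equation}\label{shift}
\spec P=\frac{c^2}{4\nu}+\spec L.
\end{equation}

The function $p$ is real and vanishes on $\{d\le r_0\}$. Using also \eqref{profile}, we find, for some $\kappa_1>0$,
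\[
-a\Im v(y+ig)\ge\kappa_1(ad^{m+1}-\lambda_0),\qquad\nu p^2\le R_0\,a\,(d/r_0)^{m+1},\qquad\nu (g'')^2\lesssim\lambda_0.
\]
We insert these bounds into Lemma~\ref{L:form}. For small $R_0$ the contribution of $\nu p^2$ is absorbed. Hence there are constants $C_1,C_2>0$ for which
\[
Q=\frac{C_1}{\lambda_0}\bigl(L-iav(0)\bigr)+C_2
\]
satisfies
\begin{equation}\label{coercive}
\Re\inner{Qf}f\ge\inner{\HH f}f,\qquad\HH=1-h^2\partial_y^2+(d/h)^{m+1}.
\end{equation}
In particular $\Re\spec L\ge-C\lambda_0$. If we show that $Q$ has an eigenvalue of modulus at most $C$, then \eqref{shift} gives \eqref{quarter}, and \eqref{linf} gives $\mu_*\lesssim\lambda_\infty$.

\paragraph{Step 3: Small $R$, existence of an eigenvalue.}
Let $e_1\le e_2\le\dots$ be the eigenvalues of $\HH$. For $E\ge1$, the set $\{d\le hE^{1/(m+1)}\}$ is a union of non-overlapping arcs of length at most $2hE^{1/(m+1)}$, one for each critical point. Imposing Neumann conditions at their endpoints can only lower the eigenvalues. Each arc then carries at most $1+\frac2\pi E^{\frac1{m+1}+\frac12}$ eigenvalues not exceeding $E$, and the complement carries none. It follows that
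\begin{equation}\label{ej}
e_j\gtrsim j^{\frac{2m+2}{m+3}}.
\end{equation}

\emph{The case $m\ge2$.} The exponent in \eqref{ej} is at least $6/5$, so $\sum_je_j^{-7/8}\le C$. Let $f(y)=f_0(y/h)$, with a fixed non-zero $f_0\in C_c^\infty(-\frac12,\frac12)$. On its support $g=p=0$ and $a|v-v(0)|\lesssim\lambda_0$. Thus $\|Qf\|_2\le C\|f\|_2$, and Lemma~\ref{L:eig}(a) with $n=1$ gives the eigenvalue.

\emph{The case $m=1$.} Now \eqref{ej} gives $\sum_je_j^{-2}\le C$. Define $\beta$ by $\beta^2=iv''(0)/2$ and $\Re\beta>0$, so that $|\arg\beta|=\pi/4$. The Gaussian $u(z)=e^{-\beta z^2/(2h^2)}$ satisfies
\[
-\nu u''+ia\bigl(v(z)-v(0)\bigr)u=\bigl(\beta\lambda_0+O(a|z|^3)\bigr)u.
\]
For $|y|\le r_0$ we have $p=0$, so $D$ acts as $\partial_z$ along the contour. Also $|g(y)|\le|y|/4$, which gives $\frac14|\beta|y^2\le\Re(\beta z(y)^2)\le Cy^2$. Let $f$ be $u(z(y))$ multiplied by a fixed cutoff supported in $(-r_0,r_0)$ and equal to $1$ near $0$. Then $\|f\|_2^2\sim h$, and the terms containing derivatives of the cutoff are exponentially small in $h^{-2}$. Since $ah^3/\lambda_0=h$,
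\[
\|(Q-C_1\beta-C_2)f\|_2\lesssim h\|f\|_2.
\]
For small enough $R_0$, Lemma~\ref{L:eig}(b) gives the eigenvalue. This fixes $R_0$.

\paragraph{Step 4: The range $R_0\le R\le R_1$.}
Here we put $h=(\nu/a)^{1/2}$, $Q=1+P/a$ and $\HH=1-h^2\partial_y^2$. Then $\Re\inner{Qf}f=\inner{\HH f}f$, and
\[
\sum_je_j^{-7/8}=\sum_{j\in\mathbb Z}(1+h^2j^2)^{-7/8}\lesssim\max\{1,h^{-1}\}.
\]
The span of the functions $e^{ijy}$ with $|j|\le1/h$ has dimension $n\ge\max\{1,h^{-1}\}$. On this space
\[
\|Qf\|_2\le\Bigl(2+\frac c{ah}+\|v\|_\infty\Bigr)\|f\|_2\le\bigl(2+R_1^{1/2}+\|v\|_\infty\bigr)\|f\|_2.
\]
By Lemma~\ref{L:eig}(a), $P$ has an eigenvalue of modulus at most $Ca$. In this range $a\lesssim\lambda_\infty$ by \eqref{linf}, which completes the proof.\qed

\section{Lower bounds at all times}\label{sec:low}
For short times an eigenfunction decays much faster than $N(t)$, and a different argument is needed. As in \cite{CZD}, we use a stochastic representation. With $W$ a standard Brownian motion, the Feynman--Kac formula reads
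\begin{equation}\label{FK}
e^{-tP}f(y)=\E\Bigl[f(Y_t)\exp\Bigl(-ia\int_0^tv(Y_s)\,ds\Bigr)\Bigr],\qquad Y_s=y+cs+\sqrt{2\nu}\,W_s.
\end{equation}
After the dissipation time this expectation is exponentially small because of cancellations. We bound it from below by continuing it analytically in $\sqrt t$.

\subsection{Proof of the lower bound in Theorem \ref{thm:main}}
Fix $T>0$ and put
\[
\rho=\min\bigl\{1,\ cT+(aT)^{-\frac1{m+1}}\bigr\},\qquad B=a^2\nu T^3\rho^{2m}.
\]
Then $\A(T)\sim\min\{B,\lambda_\infty T\}$, and Theorem~\ref{thm:spec} gives $N(T)\ge e^{-C\lambda_\infty T}$. It therefore suffices to find a constant $\delta\in(0,1)$ such that
\begin{equation}\label{goal}
B\le\delta\lambda_\infty T\quad\Longrightarrow\quad N(T)\ge e^{-CB}.
\end{equation}

\paragraph{Step 1: Small $B$.}
Let $f$ be smooth with $\|f\|_2=1$. We compare $\theta=e^{-tP}f$ with the inviscid solution
\[
\theta^0(y,t)=f(y+ct)\exp\Bigl(-ia\int_0^tv(y+cs)\,ds\Bigr).
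\]
As $c\partial_y-iav$ is skew-adjoint, $\frac d{dt}\inner\theta{\theta^0}=-\nu\inner{\theta_y}{\theta^0_y}$. Writing $n=\|\theta(T)\|_2$, we also have $\nu\int_0^T\|\theta_y\|_2^2\,dt=\frac12(1-n^2)\le1-n$. Hence
\[
1-n\le1-\Re\inner{\theta(T)}{\theta^0(T)}\le(1-n)^{1/2}\Bigl(\nu\int_0^T\|\theta^0_y\|_2^2\,dt\Bigr)^{1/2},
\]
and so $1-N(T)\le\nu\int_0^T\|\theta^0_y\|_2^2\,dt$.

If $\rho=1$, take $f$ constant, so that $\|\theta^0_y\|_2\lesssim aT$. If $\rho<1$, take $f$ supported in $[-\rho,\rho]$ with $\|f'\|_2\lesssim\rho^{-1}\le aT\rho^m$. On the support of $\theta^0(\cdot,t)$ we then have $|v'(y+cs)|\lesssim\rho^m$ for $0\le s\le t\le T$, because $cT\le\rho$. In both cases $\|\theta_y^0\|_2\lesssim aT\rho^m$, and thus $N(T)\ge1-CB$. This proves \eqref{goal} for $B\le B_0$, where $B_0>0$ is a small constant.

\paragraph{Step 2: The remaining parameters.}
From now on $B_0\le B\le\delta\lambda_\infty T$, and the constants denoted by $C$ do not depend on $\delta$. By \eqref{linf}, $aT\ge B_0/(2\delta)$. From $\lambda_\infty\le a^2\nu/c^2$ we get $(cT)^2\rho^{2m}\le\delta$. Since $\rho\ge\min\{1,cT\}$, this gives $cT\le\delta^{1/(2m+2)}$. For small $\delta$ we conclude that
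\[
\rho=cT+(aT)^{-\frac1{m+1}}\le r_0/13 .
\]
In particular $B\ge\nu T(aT)^{2/(m+1)}=(\lambda_0T)^{(m+3)/(m+1)}$. As $B\ge B_0$, it follows that $\lambda_0T\le CB$. Therefore
\[
B\le\delta\lambda_0T+\delta\frac{c^2T}\nu\le C\delta B+\delta\frac{\rho^2}{\nu T},
\]
and for small $\delta$ we obtain
\begin{equation}\label{room}
\frac{\rho^2}{\nu T}\ge\frac B{2\delta}.
\end{equation}

\paragraph{Step 3: Analytic continuation.}
Let $W^*=\max_{0\le s\le1}|W_s|$. By the reflection principle, $\PP(W^*>x)\le2e^{-x^2/2}$ and $\E e^{xW^*}\le4e^{x^2/2}$ for $x\ge0$. By \eqref{room}, the event $\mathcal G=\{\sqrt{2\nu T}\,W^*\le\rho\}$ satisfies
\begin{equation}\label{tail}
\PP(\mathcal G^c)\le2e^{-B/(8\delta)}.
\end{equation}
On $\mathcal G$, for real $|y|\le\rho$ and complex $|\zeta|\le3$, define
\[
\Psi(y,\zeta)=aT\zeta^2\int_0^1\Bigl[v\bigl(y+cT\zeta^2s+\zeta\sqrt{2\nu T}\,W_s\bigr)-v\bigl(y+cT\zeta^2s\bigr)\Bigr]ds.
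\]
Both arguments of $v$ lie in the disc $|z|\le13\rho\le\sigma$, where $|v'|\lesssim\rho^m$. Hence $\Psi$ is holomorphic in $\zeta$, and $|\Psi|\le C\sqrt B\,W^*$. The function
\[
F(\zeta)=\frac1{2\rho}\int_{-\rho}^\rho\E\bigl[\one_{\mathcal G}\,e^{-i\Psi(y,\zeta)}\bigr]dy
\]
is thus holomorphic, with $|F|\le4e^{CB}$ on $|\zeta|\le3$. For small $\delta$ we also have $F(0)=\PP(\mathcal G)\ge\frac12$.

Let $\vartheta\in(0,1)$ be the harmonic measure of the slit $[1,2]$ in the domain $\{|\zeta|<3\}\setminus[1,2]$, seen from $0$. The two-constants theorem \cite[Section 4.3]{Ransford} gives
\[
|F(0)|\le\Bigl(\max_{[1,2]}|F|\Bigr)^\vartheta\Bigl(\max_{|\zeta|=3}|F|\Bigr)^{1-\vartheta}.
\]
Since $B\ge B_0$, there is $\zeta\in[1,2]$ with $|F(\zeta)|\ge e^{-C_3B}$, where $C_3$ is independent of $\delta$.

\paragraph{Step 4: Return to the semigroup.}
For this $\zeta$ let $t=\zeta^2T\ge T$, and let $f$ be the indicator function of $[-13\rho,13\rho]\subset\T$. By Brownian scaling, the path $(Y_{st})_{0\le s\le1}$ in \eqref{FK} may be replaced by $y+cT\zeta^2s+\zeta\sqrt{2\nu T}\,W_s$. For $|y|\le\rho$ and on $\mathcal G$, the function $f$ equals $1$ at the endpoint of this path, and the phase in \eqref{FK} differs from $\Psi(y,\zeta)$ by a deterministic real number. Hence
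\[
\bigl|\E[\one_{\mathcal G}e^{-i\Psi(y,\zeta)}]\bigr|\le|e^{-tP}f(y)|+\PP(\mathcal G^c).
\]
We average over $y$ and use the Cauchy--Schwarz inequality, \eqref{tail} and $N(t)\le N(T)$:
\[
e^{-C_3B}\le\sqrt{13}\,N(T)+2e^{-B/(8\delta)}.
\]
Fix $\delta$ so small that the last term is at most $\frac12e^{-C_3B}$ for all $B\ge B_0$. Then $N(T)\ge(2\sqrt{13})^{-1}e^{-C_3B}\ge e^{-CB}$. This proves \eqref{goal}, and with it Theorem~\ref{thm:main}.\qed

\subsection{Proof of Corollary \ref{cor}}
Define $t_1$ by $\A(t_1)=1$, and put $s=(a^2\nu)^{1/3}$ and $\lambda_c=(a^2\nu c^{2m})^{1/(2m+3)}$. By \eqref{action},
\[
\frac1{t_1}\sim\min\Bigl\{s,\ \lambda_0+\lambda_c,\ \lambda_0+\frac{c^2}\nu,\ \frac{s^3}{c^2+\nu^2}\Bigr\}.
\]
The third entry can be dropped, since $\lambda_c^{2m+3}=\lambda_0^{m+3}(c^2/\nu)^m$ implies $\lambda_c\le\lambda_0+c^2/\nu$. So can the first. Indeed, if $c^2+\nu^2\ge s^2$ then the last entry is at most $s$, and otherwise $\lambda_0,\lambda_c\le s$. Thus $1/t_1\sim\lambda_{\rm d}$.

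As $\A(t)/t$ is non-decreasing, $\A(t)\ge t/t_1-1$ for all $t\ge0$. The first claim now follows from \eqref{main}. For the second, evaluate at $t_1$ to get $e^{-C}\le N(t_1)\le Me^{-\lambda t_1}$.\qed

\section{The transient at intermediate speeds}\label{sec:kelvin}
Here we linearise the phase in \eqref{FK} and freeze its coefficients on intervals of length comparable to $l=(at)^{-1/2}\le1$.

\subsection{Proof of Theorem \ref{thm:kelvin}}
We may assume $a\nu t^2\le1$, since otherwise \eqref{kelvin} is trivial.

\paragraph{Step 1: Frozen operators.}
Put $Z_s=\sqrt{2\nu}\,W_s$ and $Z^*=\max_{s\le t}|Z_s|$. Translations and unimodular factors do not change operator norms. By \eqref{FK}, $N(t)$ is therefore the norm of
\[
Sf(y)=\E\bigl[f(y+Z_t)e^{-i\Psi(y)}\bigr],\qquad\Psi(y)=a\int_0^t\bigl[v(y+cs+Z_s)-v(y+cs)\bigr]ds.
\]
For $x\in\T$ let $\Phi(x)=a\int_0^tv'(x+cs)Z_s\,ds$ and $S_xf=\E[f(\cdot+Z_t)e^{-i\Phi(x)}]$. The variable $\xi Z_t-\Phi(x)$ is a Wiener integral, so $S_x$ is the Fourier multiplier with symbol
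\[
M(x,\xi)=\E e^{i(\xi Z_t-\Phi(x))}=\exp\Bigl(-\nu\int_0^t\Bigl(\xi-a\int_s^tv'(x+cu)\,du\Bigr)^2ds\Bigr).
\]
Its maximum over $x\in\T$ and $\xi\in\R$ is $e^{-\mathcal K(t)}$.

Choose a smooth real $\chi$ on $\T$, supported in $[-l,l]$, with $\|\chi\|_2=1$ and $\|\chi'\|_2\lesssim1/l$. Write $\chi_x=\chi(\cdot-x)$. Then
\begin{equation}\label{errors}
\|\chi(\cdot+Z_t)-\chi\|_2\lesssim\frac{Z^*}l,\qquad|\Psi(y)-\Phi(x)|\lesssim at\,Z^*(Z^*+l)\quad\text{if }|x-y|\le l.
\end{equation}
Since $\E(Z^*)^2\lesssim\nu t$, both right-hand sides have expectation at most $C\sqrt{a\nu}\,t$.

\paragraph{Step 2: Comparison of norms.}
Let $\widetilde S=\int_\T\chi_xS_x\chi_x\,dx$. As $\int_\T\|\chi_xf\|_2^2\,dx=\|f\|_2^2$, the Cauchy--Schwarz inequality gives $\|\widetilde S\|\le e^{-\mathcal K(t)}$. Moreover
\[
(\widetilde S-S)f(y)=\E\Bigl[f(y+Z_t)\int_\T\chi_x(y)\bigl(\chi_x(y+Z_t)e^{-i\Phi(x)}-\chi_x(y)e^{-i\Psi(y)}\bigr)dx\Bigr].
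\]
Uniformly in $y$, the inner integral is bounded by a constant times the sum of the right-hand sides of \eqref{errors}. By Minkowski's inequality, $\|\widetilde S-S\|\lesssim\sqrt{a\nu}\,t$. This gives the upper bound for $N(t)$ in \eqref{kelvin}.

For the lower bound, let $(x,\xi)$ maximise $M$, and take an integer $n$ with $|n-\xi|\le1$. Then $|M(x,n)-M(x,\xi)|\le\E|Z_t|\lesssim\sqrt{a\nu}\,t$, because $at\ge1$. For $f=\chi_xe^{iny}$ we have
\[
Sf(y)-M(x,n)f(y)=e^{iny}\,\E\Bigl[e^{inZ_t}\bigl(\chi_x(y+Z_t)e^{-i\Psi(y)}-\chi_x(y)e^{-i\Phi(x)}\bigr)\Bigr].
\]
By \eqref{errors} this has norm at most $C\sqrt{a\nu}\,t$, and \eqref{kelvin} follows.

\paragraph{Step 3: The sine flow.}
Let $v=\sin$ and $\omega=ct$. We centre the time interval in \eqref{K} and split $\sin(y+s)$ into its even and odd parts in $s$. This gives
\begin{align*}
\mathcal K(t)&=\frac{a^2\nu}{c^3}\min_{y,\xi}\int_{-\omega/2}^{\omega/2}\bigl(\sin(y+s)-\xi\bigr)^2ds\\
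&=\frac{a^2\nu}{c^3}\min\Bigl\{\frac{\omega-\sin\omega}2,\ \frac{\omega+\sin\omega}2-\frac{2(1-\cos\omega)}\omega\Bigr\}.
\end{align*}
As $\omega\to0$, the two entries are $\omega^3/12+O(\omega^5)$ and $\omega^5/720+O(\omega^7)$. Now take $t=s(a^2\nu c^2)^{-1/5}$ with $s>0$ fixed, and let $\nu\to0$. Then $at\to\infty$. Also $ct\to0$ because $\ell>1/3$, and $\sqrt{a\nu}\,t\to0$ because $\ell<3/4$. By \eqref{kelvin}, $N(t)\to e^{-s^5/720}$. Since $N$ is non-increasing, \eqref{720} follows.\qed

\appendix
\section{Appendix}
\subsection{Auxiliary lemmas}
\begin{lemma}\label{L:profile}
There are $\kappa>0$ and $0<\delta_0<\sigma/\pi$ such that \eqref{profile} holds.
\end{lemma}
\begin{proof}
Let $y_j$ be a critical point nearest to $y$, and let $m_j\le m$ be the order of the zero of $v'$ there. By compactness, $|v'(y)|\gtrsim d(y)^{m_j}$, and $|v''(z)|\lesssim d(y)^{m_j-1}$ for $|z-y|\le\min\{d(y),\sigma\}$. By Taylor's formula, the left-hand side of \eqref{profile} is at least $s|v'(y)|-Cs^2d(y)^{m_j-1}$. For small $\delta_0$ this is $\gtrsim s\,d(y)^{m_j}\gtrsim s\,d(y)^m$.
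\end{proof}

\begin{lemma}\label{L:form}
Let $g,p\in C^\infty(\T;\R)$ with $|g'|\le\frac14$, and let $D=(1+ig')^{-1}(\partial_y-p)$. There is an absolute constant $C$ such that, for $f\in H^2(\T)$,
\[
-\Re\inner{D^2f}f\ge\frac34\|f'\|_2^2-C\int_\T\bigl(p^2+(g'')^2\bigr)|f|^2dy.
\]
\end{lemma}
\begin{proof}
The function $b=(1+ig')^{-1}$ satisfies $|b|\le1$, $|b'|\le|g''|$ and $\Re b^2\ge\frac45$. Integrating by parts,
\[
-\inner{D^2f}f=\int_\T b^2(f'-pf)(\bar f'+p\bar f)\,dy+\int_\T bb'(f'-pf)\bar f\,dy.
\]
The real part is at least
\[
\frac45\|f'\|_2^2-\int_\T(2|p|+|g''|)|f||f'|\,dy-\int_\T(p^2+|pg''|)|f|^2dy,
\]
and Young's inequality completes the proof.
\end{proof}

The next lemma uses three classical facts about a compact operator $K$. We denote its singular values by $s_j(K)$ and its non-zero eigenvalues by $z_j$, repeated according to algebraic multiplicity and ordered by decreasing modulus.
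\begin{itemize}
\item \emph{Weyl--Horn} \cite[Chapter II]{GK}: if $K=K_1K_2$ with $K_1,K_2$ compact, then for every $r>0$,
\[
\sum_j|z_j|^r\le\sum_js_j(K)^r\le\sum_js_j(K_1)^rs_j(K_2)^r.
\]
\item \emph{Lidskii} \cite[Chapter III]{GK}: if $K$ is of trace class, then $\operatorname{tr}K=\sum_jz_j$.
\item \emph{Carleman} \cite[Section XI.6]{DS}: if $K$ is Hilbert--Schmidt and $I-K$ is invertible, then
\[
\|(I-K)^{-1}\|\prod_j|(1-z_j)e^{z_j}|\le\exp\bigl(\tfrac12+\tfrac12\|K\|_{\rm HS}^2\bigr).
\]
\end{itemize}

\begin{lemma}\label{L:eig}
Let $\HH=1-h^2\partial_y^2+U$ on $\T$, with $h>0$ and $U\ge0$ bounded, and let $e_1\le e_2\le\dots$ be its eigenvalues. Let $Q$ be a second-order elliptic differential operator on $\T$ with smooth coefficients, such that $\Re\inner{Qf}f\ge\inner{\HH f}f$ on $H^2(\T)$. Let $M>0$.
\begin{enumerate}
\item[(a)] If $\|Qf\|_2\le M\|f\|_2$ on a subspace of $H^2(\T)$ of dimension $n\ge1$, then $Q$ has an eigenvalue $\mu$ with
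\[
|\mu|^{1/8}\le\frac{M^2}n\sum_je_j^{-7/8}.
\]
\item[(b)] Suppose that $\sum_je_j^{-2}\le M$ and $|\mu_0|\le M$, and that some $f\in H^2(\T)$ satisfies $\|(Q-\mu_0)f\|_2<e^{-(1+3M^3)/2}\|f\|_2$. Then $Q$ has an eigenvalue $\mu$ with $|\mu|\le2M$.
\end{enumerate}
\end{lemma}
\begin{proof}
By the Lax--Milgram theorem and elliptic regularity, $Q$ has an inverse $K$, and $\|K\|\le1$. For $f=Ku$ we have
\[
\|\HH^{1/2}f\|_2^2\le|\inner uf|\le\|\HH^{-1/2}u\|_2\|\HH^{1/2}f\|_2.
\]
Hence $K=\HH^{-1/2}K_0\HH^{-1/2}$ with $\|K_0\|\le1$. The Weyl--Horn inequalities give
\begin{equation}\label{WH}
\sum_j|z_j|^r\le\sum_js_j(K)^r\le\sum_je_j^{-r},\qquad r>0.
\end{equation}
The last sum is finite for $r>\frac12$, so $K$ is of trace class.

(a) We have $\Re\inner{Ku}u\ge\|Ku\|_2^2\ge0$ for every $u$. If $u$ is a unit vector in the image of the given subspace under $Q$, then $\|Ku\|_2\ge1/M$. We compute the trace in an orthonormal basis that extends a basis of this image. Lidskii's theorem and \eqref{WH} then give
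\[
\frac n{M^2}\le\Re\operatorname{tr}K\le\sum_j|z_j|\le|z_1|^{1/8}\sum_je_j^{-7/8}.
\]
In particular $K$ has a non-zero eigenvalue, and we may take $\mu=1/z_1$.

(b) Suppose that there is no such eigenvalue. Then the eigenvalues $z$ of $\mu_0K$ satisfy $|z|\le\frac12$, and therefore $|(1-z)e^z|\ge e^{-|z|^2}$. By \eqref{WH}, both the sum of their squared moduli and $\|\mu_0K\|^2_{\rm HS}$ are at most $M^3$. Carleman's inequality gives $\|(I-\mu_0K)^{-1}\|\le e^{(1+3M^3)/2}$. Since $(I-\mu_0K)f=K(Q-\mu_0)f$ and $\|K\|\le1$, this contradicts the assumption on $f$.
\end{proof}

\subsection{Optimisation of the length scale}
\begin{lemma}\label{L:opt}
Let $T>0$ and $\Lambda=\A(T)/T$, and let $G$ be as in \eqref{G}. There is $\rho\in(0,1]$ with $G(\rho)=\Lambda$. If $\Lambda>8\nu/\rho^2$, then $\rho\le2cT$ and $\Lambda\le2c^2/\nu$.
\end{lemma}
\begin{proof}
The function $G$ is continuous and tends to $0$ at the origin, and
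\[
G(1)\ge\min\Bigl\{a^2\nu T^2,\frac{a^2\nu}{c^2+\nu^2}\Bigr\}\ge\Lambda.
\]
This gives $\rho$. Write $\tau=\tau(\rho)$ and $\omega=\nu/\rho^2$, and assume $\omega<\Lambda/8$. The definitions of $G$ and $\A$ give
\begin{equation}\label{identity}
\lambda_0^{m+3}=a^2\nu^{m+1}=\Lambda\,\omega^m\tau^{-2},\qquad\Lambda\le\lambda_0+\frac{c^2}\nu.
\end{equation}

We first show that $\rho\le2c\tau$, considering the three possible values of $\tau$. If $\tau=\rho/c$, this is clear. If $\tau=\rho^2/\nu$, then $c^2/\nu\le\omega<\Lambda/8$ and $\lambda_0^{m+3}=\Lambda\omega^{m+2}\le(\Lambda/2)^{m+3}$. This contradicts the inequality in \eqref{identity}. If $\tau=T$, then
\[
\bigl(\nu(aT)^{\frac2{m+1}}\bigr)^{m+1}=\Lambda\omega^m\le(\Lambda/2)^{m+1}.
\]
The middle entry of \eqref{action} then forces $a^2\nu T^2\rho^{2m}=\Lambda\le2a^2\nu T^2(cT)^{2m}$, and again $\rho\le2c\tau$.

It follows that $\rho\le2cT$ and $\tau^{-2}\le4\omega c^2/\nu$. If we had $c^2/\nu<\Lambda/2$, the identity in \eqref{identity} would give
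\[
\lambda_0^{m+3}\le2\cdot8^{-(m+1)}\Lambda^{m+3}\le(\Lambda/2)^{m+3}.
\]
Then $\lambda_0+c^2/\nu<\Lambda$, which is impossible. Hence $\Lambda\le2c^2/\nu$.
\end{proof}

\end{document}
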